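# Loss of low-energy chaos signatures in large mixtures of fermions

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact diagonalization of up to six fermions in a one-dimensional double well has indicated that low-energy quantum chaos grows when both components are filled evenly and weakens with imbalance. We determine the low-energy spectrum of the same model at large particle number. For every fixed interaction strength, of either sign, and uniformly in the imbalance, we prove that the excitation energies converge to those of the ideal gas. The energy window and the accuracy both improve as a power of the particle number. In the impurity limit, this confirms the expected absence of random-matrix statistics on the scale of the mean level spacing. In balanced mixtures, the few-body trend does not persist: the levels collapse onto integers, and every low-energy state revives after each trap period.

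## I. Introduction

Spectra of isolated quantum systems are commonly classified by comparison with random matrices. Chaotic systems with time-reversal symmetry are expected to follow the Gaussian Orthogonal Ensemble (GOE), whose levels repel and whose spectral form factor has a linear ramp [1]. These features are closely tied to the ability of a system to equilibrate.

Ultracold atoms can be prepared one by one [2], so it is natural to ask how such features depend on the particle number. Numerical studies have found chaos with three or four atoms in multi-well traps [3], and more readily in 3+3 than in 2+2 Bose mixtures [4].

Łydżba and Sowiński [5] examined up to 500 lowest levels per parity sector of two-component fermions in a double well. The signatures of chaos strengthened from 1+1 to 3+3 particles and weakened from 2+1 to 5+1. They suggested that random-matrix correlations are absent in the impurity limit. Neither trend could be followed beyond six particles.

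For large trapped gases, bosonization predicts spin and density modes whose frequencies approach multiples of the trap frequency [6,7]. This approach assumes an effective Hamiltonian, and its perturbative corrections diverge at the edge of the cloud [6]. The closest rigorous results known to us concern ground-state energies [8–10] and the motion of a tracer in a dense gas [11]. We know of no derivation of the full low-energy spectrum from the contact Hamiltonian, and we give one here.

Section II introduces the system and states the theorem, and Sec. III outlines the method. Section IV relates the theorem to measures of chaos. Balanced and imbalanced mixtures are treated in Secs. V and VI, and the confinement in Sec. VII. Section VIII concludes. The proof occupies Appendices A–F.

## II. System

In oscillator units, the Hamiltonian is

$$
H=\sum_{\sigma}\int\psi_\sigma^\dagger h\,\psi_\sigma\,dx+g\int n_\uparrow n_\downarrow\,dx,\qquad h=-\tfrac12\partial_x^2+\tfrac12x^2+U(x).
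$$

The barrier $U$ is even and bounded, with a bounded derivative. Reference [5] uses a Gaussian. The eigenvalues of $h$ are $e_0<e_1<\dots$.

We fix the particle numbers $N=N_\uparrow\ge N_\downarrow\ge1$. Let $\Delta_k^{(p)}(g)$ be the $k$th level, measured from the ground-state energy, in the sector of parity $p=\pm$ relative to the ground state.

**Theorem.** There is a universal $c>0$ with the following property. For every real $g$ and every $U$ as above, there is $N_0$ such that, for all $N\ge N_0$ and all $1\le N_\downarrow\le N$, the ground state is nondegenerate and

$$
\big|\Delta_k^{(p)}(g)-\Delta_k^{(p)}(0)\big|\le N^{-c}
$$

whenever one of these two energies is at most $N^{c}$.

The window contains at least $\exp(\mathrm{const}\cdot N^{c/2})$ levels. The proof gives $c=10^{-5}$, which we have not tried to optimize.

## III. Method

The interaction is not small compared with the excitation energies. In a balanced mixture, its first- and second-order contributions to the energy scale as $N^{3/2}$ and $N$. We therefore never compute the ground-state energy. We work with commutators, from which it drops out.

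1. We absorb the mean field into reference orbitals (Appendices A and B).
2. We show that the remaining interaction has small commutators with single-particle modes between low-energy states (Appendix C).
3. We show that the modes far from the Fermi level are in essentially the same correlated state throughout the low-energy subspace (Appendix D).
4. We show that these modes only add a single-particle self-energy, which is too smooth to change the level spacings (Appendices E and F).

Several tools come from earlier work. Step 2 uses a pull-through formula, as in nonrelativistic quantum electrodynamics [12]. Estimating cubic fermionic operators through anticommutators is familiar from work on correlation energies [13]. The ladder argument in Lemma 1 is modeled on Kohn's theorem [14].

## IV. Spectral statistics

The theorem reduces the problem to the ideal gas. Lemma 1 gives $e_{n+1}-e_n=1+O(n^{-1/2})$. A large Fermi sea therefore has excitation energies close to the integers $\ell$, with parity $(-1)^\ell$. The multiplicity is the number $p(\ell)$ of partitions of $\ell$ [15].

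Following Ref. [5], we keep the lowest $\mathcal N$ levels of a parity sector. We consider their spacings, the ratios $\tilde r\le1$ of consecutive spacings, and the form factor

$$
\mathcal K(t)=\Big|\sum_{k\le\mathcal N}e^{-it\Delta_k^{(p)}}\Big|^2 .
$$

At fixed $\mathcal N$, the theorem determines the limits of all spacings and of $\mathcal K(t)$. Degenerate ideal-gas levels become narrow clusters, and a ratio that compares a spacing inside a cluster with one between clusters tends to zero.

The theorem does not determine ratios of two spacings inside the same cluster. We therefore make no claim about the limit of the average $\langle\tilde r\rangle$.

## V. Balanced mixtures

Let $N_\uparrow=N_\downarrow=N$. Every level in the window lies within $2N^{-c}$ of an integer $\ell$. For $\ell\le N^c-1$, the cluster at $\ell$ has parity $(-1)^\ell$ and contains $D_\ell$ states, where

$$
\sum_\ell D_\ell\,q^\ell=\prod_{n\ge1}(1-q^n)^{-2}=1+2q+5q^2+10q^3+20q^4+\dots
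$$

This has three consequences for every fixed $g$.

* **Spacings.** At fixed $\mathcal N$, all spacings except a fraction $O(\log^2\mathcal N/\mathcal N)$ tend to zero. For example, the even clusters have sizes 1, 5, 20, 65, 185, 481. The lowest 500 even levels thus converge to six values, and 494 of their 499 spacings vanish.
* **Form factor.** In each parity sector, $\mathcal K(t)$ converges locally uniformly to a function of period $\pi$, with $\mathcal K(\pi)\to\mathcal N^2$. It has no GOE ramp.
* **Revivals.** Take any normalized state with excitation energies at most $N^c$. After $j$ trap periods, it returns to itself up to a phase, with an error of at most $4\pi jN^{-c}$ in norm. It cannot equilibrate during $o(N^c)$ periods.

Resolving the total spin does not remove the clustering, since each spin sector consists of a subset of these levels. On the scale of the mean spacing, the growth of chaos from 1+1 to 3+3 particles thus cannot continue indefinitely.

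## VI. Imbalanced mixtures

For $N_\downarrow=1$ and $N\to\infty$, the excitation spectrum converges to

$$
e_j-e_0+\ell,\qquad j,\ell=0,1,2,\dots
$$

Each pair $(j,\ell)$ has multiplicity $p(\ell)$ and parity $(-1)^{j+\ell}$. The impurity keeps its bare double-well levels, including the tunneling splitting.

Only $O(E^2)$ distinct values lie below energy $E$, and the lowest $\mathcal N$ levels reach $E=O(\log^2\mathcal N)$. All spacings except a fraction $O(\log^4\mathcal N/\mathcal N)$ therefore vanish. The ratio histogram acquires an atom at $\tilde r=0$, where the GOE density is zero. This establishes, on the scale of the mean spacing, the impurity-limit expectation of Ref. [5].

For any other fixed $N_\downarrow$, one replaces $e_j-e_0$ by the excitation energies of $N_\downarrow$ ideal fermions. If $N_\downarrow\to\infty$, however slowly, the lowest $\mathcal N$ levels have the same limit as in Sec. V.

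## VII. Role of confining potential

The theorem covers every height and width of the Gaussian barrier, as well as the harmonic trap. When both components grow, the limiting spectrum does not depend on the barrier. For a fixed minority, the barrier enters only through the levels $e_j$.

## VIII. Concluding remarks

We have derived the low-energy spectrum of the trapped two-component Fermi gas for all fixed couplings and all imbalances. No way of adding particles at fixed $g$ sustains GOE behavior of a fixed number of lowest levels on the scale of their mean spacing.

The result is asymptotic. It does not conflict with the few-body data of Ref. [5], and it does not locate the crossover. The statistics inside a cluster and the regime $g\propto\sqrt N$ remain open.

## Appendix A: Reference orbitals

Constants $C$ may depend on $g$ and $U$. We write $X\preceq Y$ if, for every $\varepsilon>0$, we have $X\le N^\varepsilon Y$ for large $N$, uniformly in $N_\downarrow$ and in all indices. We also set

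$$
\bar w=\max(w,N),\qquad \tau_w=(w/\bar w)^{1/4},\qquad \kappa_w=1+\tau_w\sqrt w .
$$

The ratio $\kappa_w/w$ is decreasing.

Let $\mathcal Q$ be the set of even Lipschitz functions satisfying

$$
q(0)=0,\qquad |q|\le N^2,\qquad |q'(x)|\le\min\{\eta(1+|x|),N^2\},\qquad \eta=C_1N^{-1/8}.
$$

For large $N$, the constants in Lemmas 1 and 2 do not depend on $C_1$, which is chosen below.

**Lemma 1.** Let $q\in\mathcal Q$. Let $S$ be self-adjoint and reflection invariant, with $\|S\|\preceq1$ and $\|[x,S]\|+\|[\partial_x,S]\|\le N^{-1/5}$. Then the $n$th level $\tilde\epsilon_n$ of $h+q+S$ has parity $(-1)^n$, and

$$
|(\tilde\epsilon_{n+1}-\tilde\epsilon_n)-(e_{n+1}-e_n)|\le CN^{-1/40}.
$$

Moreover, $e_{n+1}-e_n=1+O(n^{-1/2})$. In particular, all gaps are bounded above and below by positive constants.

*Proof.* Let $h_o$ be the harmonic oscillator and $\mathsf a^\dagger$ its raising operator. Consider $\tilde h=h_o+s(U+q+S)$ for $0\le s\le1$. Its normalized $n$th eigenfunction satisfies

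$$
\|(\tilde h-\tilde\epsilon_n-1)\mathsf a^\dagger\phi\|\le C+\eta\|x\phi\|.
$$

Up to additive constants $C+\|S\|$, the operator $\tilde h$ lies between $h_o/2$ and $2h_o$. Hence, for $n\ge n_0=C(1+\|S\|)$,

$$
\|\mathsf a^\dagger\phi\|^2=\langle h_o\rangle+\tfrac12\ge\max(\|x\phi\|^2/2,\;n/8).
$$

Some eigenvalue therefore lies within $C(n^{-1/2}+\eta)<1/10$ of $\tilde\epsilon_n+1$.

If all gaps from $n_0$ on exceed $2/3$, this eigenvalue is $\tilde\epsilon_{n+1}$, so these gaps exceed $9/10$. They equal 1 at $s=0$ and are Lipschitz in $s$, uniformly in $n$. By continuity, they equal $1+O(n^{-1/2}+\eta)$ at $s=1$. Taking $q=S=0$ gives the statement about $e_n$.

For $n\le N^{1/20}$, we use the coherent-state identity

$$
\int\frac{d^2\zeta}{\pi}e^{-|\zeta|^2}\mathsf D(\zeta)S\mathsf D(\zeta)^\dagger=\int\frac{d^2\zeta}{\pi}\langle\zeta|S|\zeta\rangle\,|\zeta\rangle\langle\zeta| ,
$$

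where $\mathsf D$ is the displacement operator. Since $\|\mathsf DS\mathsf D^\dagger-S\|\le CN^{-1/5}|\zeta|$, it gives

$$
\pm(q+S-\langle0|S|0\rangle)\le C\eta(1+h_o).
$$

The min-max principle now yields the gap estimate. The levels stay simple along $h+s(q+S)$, so their parities do not change. ∎

**Lemma 2.** Let $W=x^2/2+U+q$. The real normalized eigenfunctions of $h+q$, with eigenvalues $\epsilon_n$, satisfy

$$
\phi_n(x)^2\le C(1+|\epsilon_n-W(x)|)^{-1/2},\qquad \phi_n'(x)^2\le C(1+|\epsilon_n|)^{1/2}.
$$

*Proof.* The function $F=\phi'^2+2(\epsilon-W)\phi^2$ obeys $F'=-2W'\phi^2$ and vanishes at infinity. At a maximum of $|\phi'|$ we have $\phi'^2=F\le2\int|W'|\phi^2$, which proves the second bound. For bounded $\epsilon$, the first follows from the bounds on $\|\phi'\|$ and $\|x\phi\|$.

For large $\epsilon$, put $k^2=2(\epsilon-W)$ and define $x_1>0$ by $k(x_1)^2=\epsilon^{1/3}$. On $|x|\le x_1$, write $\phi=\sqrt{I/k}\,\sin\vartheta$ and $\phi'=\sqrt{Ik}\,\cos\vartheta$. Then

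$$
(\log I)'=\frac{W'}{k^2}\cos2\vartheta,\qquad \vartheta'=k-\frac{W'}{2k^2}\sin2\vartheta .
$$

The part $W'-x$ changes $\log I$ by at most $C+C\min(\eta,N^2\epsilon^{-1/2})\log\epsilon\le C$.

For the part $x$, insert $\cos2\vartheta=(\sin2\vartheta)'/2k+O(|W'|k^{-3})$ and integrate by parts. The result is bounded by

$$
C\max|x|k^{-3}+C\int(k^{-3}+\epsilon k^{-5})\,dx\le C.
$$

Thus $I$ varies by a bounded factor, and normalization on $|x|\le\sqrt\epsilon/2$ forces $I\le C$. This proves the claim for $|x|\le x_1$.

For $x\ge x_1$, we have $0\le F\le F(x_1)\le C\epsilon^{1/6}$ and $W'\ge\sqrt\epsilon/C$. Hence $\int_{x_1}^\infty\phi^2\le C\epsilon^{-1/3}$. Also $\phi'^2\le C\epsilon^{1/6}$, because $|\phi'|$ decreases beyond the turning point. These two bounds give $\phi^2\le C\epsilon^{-1/6}$. Finally, $F\ge0$ gives $(W-\epsilon)\phi^2\le C\epsilon^{1/6}$, which completes the proof. ∎

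**Self-consistency.** For component $\sigma$, let $\mu$ be the midpoint of $\epsilon_{N_\sigma-1}$ and $\epsilon_{N_\sigma}$. With $\Theta=N^{1/4}$, define the smoothed density

$$
\rho(x)=\sum_n\frac{\phi_n(x)^2}{1+e^{(\epsilon_n-\mu)/\Theta}} .
$$

Lemma 2 gives $\rho\le CN$ and $|\rho'|\le CN^{5/4}$. We claim that also

$$
|\rho'(x)|\le C\Theta^{-1/2}(1+|x|).\tag{A1}
$$

Let $\mathcal G_j$ be the Green function at $\mu+i\pi\Theta(2j+1)$. Translating the potential in the Matsubara expansion gives

$$
\rho'(x)=\Theta\sum_j\int\mathcal G_j(y,x)^2\,W'(y)\,dy .
$$

Fix $j$, and put $v=\pi\Theta|2j+1|$ and $u=\mathcal G_j(\cdot,x)$. The equations satisfied by $u$ and by $(y-x)u$ give

$$
\|u\|^2\le\frac{|u(x)|}{v},\qquad \|(y-x)u\|\le\frac{\|u'\|}{v},\qquad \|u'\|^2\le C(v+|\mu|)\frac{|u(x)|}{v} .
$$

The $j$th integral is therefore at most

$$
\frac{C|u(x)|}{v}\Big(1+|x|+\frac{\sqrt{v+|\mu|}}{v}\Big).
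$$

Lemmas 1 and 2 give $|u(x)|\le C(d+v)^{-1/2}\log(2+d/v)\le Cv^{-1/2}$, where $d=|\mu-W(x)|$. Either $\sqrt{|\mu|}\le C(1+|x|)$, or $d\ge|\mu|/2$ and then $\sqrt{|\mu|}\,|u(x)|\le C\log N$. In both cases the integral is at most $C(1+|x|)v^{-3/2}$. Summing over $j$ proves (A1).

For large $C_1$, the map $q_\sigma\mapsto g[\rho_{\bar\sigma}-\rho_{\bar\sigma}(0)]$ thus sends $\mathcal Q^2$ into itself. Here $\bar\sigma$ is the other component. The map is continuous under locally uniform convergence, in which $\mathcal Q^2$ is compact and convex. Schauder's theorem provides a fixed point, and we set $h_\sigma=h+q_\sigma$.

**Orbital estimates.** Label the orbitals by $\alpha=(\sigma,n)$, and put $\omega_\alpha=|\epsilon_\alpha-\mu_\sigma|$. For $w\ge1$, let $\nu_w=\sum_{\omega_\alpha\le w}\phi_\alpha^2$, summed within one component. Then

$$
\int\nu_w\le Cw,\qquad \nu_w\le C\sqrt w,\qquad \|\phi_\alpha\|_\infty\le C.\tag{A2}
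$$

If $\alpha$ is an $\uparrow$ orbital and $\omega_\alpha,\omega_\beta\le N/4$, then

$$
\int\phi_\alpha^2\phi_\beta^2\le CN^{-1/2}\log N.\tag{A3}
$$

Indeed, for $\epsilon_\beta\ge\epsilon_\alpha/4$ we use Cauchy–Schwarz and $\int\phi^4\le C\epsilon^{-1/2}\log\epsilon$. Otherwise, Lemma 2 shows that at every point one of the two factors is at most $CN^{-1/2}$.

Any three of the four fields in the interaction include an $\uparrow$ field. For such triples, and for $\omega_\alpha,\omega_\beta\le w$, Eqs. (A2) and (A3) give

$$
\begin{gathered}
\|\phi_\alpha\sqrt{\nu_w\nu_w'}\|_2\preceq\tau_w\sqrt w,\qquad
\|\phi_\alpha\phi_\beta\sqrt{\nu_w}\|_2\preceq\tau_ww^{1/4},\\
\int\nu_w\nu'_w\nu''_w\le Cw^2\min(1,\sqrt{w/N}\log N).
\end{gathered}\tag{A4}
$$

**Cutoff.** Let $\Pi$ retain only orbitals with $\epsilon_\alpha\le N^{30}$. Let $T\ge1$ be the second quantization of $h_\sigma+C$.

Sobolev's inequality gives $\delta(x-y)\le C(h_\sigma+C)^{1/3}$. Up to a constant, $H-T$ is therefore a difference of positive forms bounded by $CN^3T^{1/3}$. Compressing this difference with $\Pi$ changes it by at most $CN^{-7}T$, and $T\le2H+CN^5$. By min-max, the levels in question change by $O(N^{-2})$. We work in the truncated, finite-dimensional Fock space from now on.

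## Appendix B: Elementary operator estimates

Let $a_\alpha$ annihilate orbital $\alpha$. Put $c_\alpha=a_\alpha$ above $\mu_\sigma$ (particles) and $c_\alpha=a_\alpha^\dagger$ below it (holes). Normal ordering refers to the vacuum of the $c_\alpha$.

At fixed particle numbers, $H$ differs by a constant from

$$
K=H_0+B+V-E_*,
$$

where

$$
H_0=\sum_\alpha\omega_\alpha c_\alpha^\dagger c_\alpha,\qquad B=\sum_\sigma\int(r_\sigma-\lambda_\sigma):\!n_\sigma\!:,\qquad V=g\int:\!n_\uparrow\!:\,:\!n_\downarrow\!: .
$$

We consider $K$ on the whole Fock space and choose $E_*$ so that $\min K=0$. The numbers $|\lambda_\sigma|\preceq1$ are fixed in Appendix E.

The function $r_\sigma$ is $g$ times the difference between the sharp and smoothed densities of component $\bar\sigma$. Thus $|r_\sigma|\le C\sum_\beta e^{-\omega_\beta/\Theta}\phi_\beta^2$, and

$$
\|r\|_\infty\le CN^{1/8},\qquad \|r\|_1\le CN^{1/4},\qquad \|r\phi_\alpha\|\preceq N^{-1/16}\quad(\omega_\alpha\le N/4).\tag{B1}
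$$

**Legs and blocks.** A *leg* of dyadic scale $w$ is an operator $b(x)=\sum_\beta t_\beta\phi_\beta(x)c_\beta$, or its adjoint, with $|t_\beta|\le1$. The sum runs over the particles, or the holes, of one component with $w/2<\omega_\beta\le w$. For $w=1$ it runs over $\omega_\beta\le1$.

Splitting each field into legs splits $V$ and its commutators into a power of $\log N$ many *blocks*. In a normal-ordered block, any creation leg can be moved to the far left and any annihilation leg to the far right. We then say that the leg acts on an outer vector.

Let $\hat n_w$ count excitations of scale $w$, and let $\hat n$ count all excitations. A leg has two basic bounds:

$$
\|b(x)\|\le\sqrt{\nu_w(x)},\qquad \int\|b(x)\Psi\|^2dx\le\langle\hat n_w\rangle_\Psi .
$$

We call them the *pointwise* and *integrated* bounds. The second applies to annihilation legs. Counting modes gives

$$
\hat n_w\le C\min\{w,(1+H_0)/w\},\qquad \hat n\le C(1+H_0)^{1/2}.
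$$

Define $\|\Psi\|_s^2=\|\Psi\|^2+\|H_0^{1/2}\Psi\|^2/s$. The anticommutation relations show that a leg has operator norm at most $C\sqrt{\nu_w(x)(1+w/s)}$ in this norm.

**Contractions.** The anticommutator of two legs is a kernel $\Gamma(x,y)$ of operator norm at most 1. It is also a scalar product of two vectors of norms at most $\sqrt{\nu(x)}$ and $\sqrt{\nu(y)}$. Use the first property for $\Gamma_1$ and the second for all other kernels. For vector-valued $F$ and $F'$, this gives

$$
\Big|\iint\prod_{j=1}^k\Gamma_j(x,y)\,\langle F(x),F'(y)\rangle\Big|\le\Big\|F\prod_{j\ge2}\sqrt{\nu_j}\Big\|_2\,\Big\|F'\prod_{j\ge2}\sqrt{\nu_j}\Big\|_2.\tag{B2}
$$

By Wick's rule, the graded commutator of two blocks is a sum of such terms with $k\ge1$. In each term we may choose whether the fields at $x$ or those at $y$ stand on the left, at the price of terms with more contractions.

Applying this to $\|A\|^2\le\|\{A,A^\dagger\}\|$ yields

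$$
\Big\|\int f\,b_1b_2b_3\Big\|\le C\max_{i<j}\|f\sqrt{\nu_i\nu_j}\|_2.\tag{B3}
$$

Replacing a leg by $[B,b(x)]$ multiplies this bound by at most $N^{1/8+o(1)}$. The estimates also hold for legs containing all modes up to $w$.

**Lemma 3.** Let $s\ge N$, and let $c(u)$ be a combination of particle or hole operators of one component with coefficient vector $u$.

1. The norms $\|\Psi\|_s$ and $\|(1+K/s)^{1/2}\Psi\|$ agree up to a factor $N^{o(1)}$.
2. $|\langle\Phi,[c(u),V+B]\Psi\rangle|\preceq\sqrt s\,\|u\|\,\|\Phi\|_s\|\Psi\|_s$.
3. A block of $[c(u),V]$ with largest scale $w\ge CN$ is bounded by $C\sqrt N(N/w)^{1/4}\|u\|\,\|\Phi\|_N\|\Psi\|_N$.

*Proof.* In a block of $V$, use the integrated bound on a leg of largest scale $w$ and pointwise bounds on the other three. Holes have energies at most $CN$. If $w\le CN$ or a hole is present, then $\int\nu\nu'\nu''\le CNw$, so the expectation is at most $C\sqrt{N\langle1+H_0\rangle}$.

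The remaining blocks contain two particle creators and two particle annihilators, with $w>N$. Using one integrated bound on each side gives $Cw^{-1/4}\langle1+H_0\rangle$. By (B1), also $|\langle B\rangle|\preceq\sqrt{N\langle1+H_0\rangle}$. Hence $\pm(V+B)\le H_0/2+N^{1+o(1)}$, which proves 1.

For 2, the integrated bound on the largest leg gives $\sqrt{\langle1+H_0\rangle/w}$, and the other two legs give $C\sqrt w$. The contribution of $B$ is bounded by (B1).

For 3, the largest leg gives $\sqrt{N/w}$. If another leg has scale at most $CN$, the remaining two give $Cw^{1/4}N^{1/4}$. Otherwise all three are particle legs, so one is of the opposite type (creation or annihilation) to the largest. Acting on the other outer vector, it gives at most $C\sqrt{\nu_{w'}N/w'}\le CN^{1/4}$ at each point. ∎

## Appendix C: Matrix elements at low energy

Write $P_E=1(K\le E)$ and $|A|_E=\|P_EAP_E\|$. For $c=c_\alpha$ or $c_\alpha^\dagger$, let $J[c]=[c,V+B]$.

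**Proposition 4.** For $E\ge1$ and $\omega_\alpha,\omega_\beta\le E$,

$$
|J[c_\alpha]|_E\preceq\kappa_E,\qquad |\{[c_\alpha,V],c\}|_E\preceq N^{-1/24}E\quad(c=c_\beta,\,c_\beta^\dagger).\tag{C1}
$$

*Proof.* For $E\ge N$, both bounds follow from Lemma 3.

Fix a small $\varepsilon>0$. Let $\Lambda\ge1$ be the least number such that $|J[c_\alpha]|_E\le\Lambda\tau_E\sqrt E$ whenever $E\ge N^{1/3+\varepsilon}$ and $\omega_\alpha\le E$. We consider $N^{1/3+\varepsilon}\le E\le N$.

For $u$ of scale $w\ge4E$, differentiation in $t$ gives the pull-through formula

$$
c(u)P_E=-\int_0^\infty e^{-tK}\,[c(e^{-t\omega}u),V+B]\,P_E\,e^{tK}\,dt.\tag{C2}
$$

Split the left space into dyadic shells of $K$ with upper energies $y\ge w$, the first shell containing all $K\le w$. On shell $y$, the time integral gives $C/y$. For a unit vector $\Psi\in\operatorname{Ran}P_E$, Lemma 3 and the definition of $\Lambda$ yield

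$$
\|c(u)\Psi\|\preceq\frac{\sqrt{\bar w}}{w}\|u\|,\qquad \sum_{\beta\text{ of scale }w}\|c_\beta\Psi\|_{\bar w}^2\preceq\Lambda^2\tau_w^2.\tag{C3}
$$

Since also $\langle\hat n_w\rangle\preceq N/w$, we obtain

$$
\langle\hat n_w\rangle^{1/2}\preceq\Lambda^{2/3},\qquad w^{1/4}\langle\hat n_w\rangle^{1/2}\preceq\Lambda N^{1/4}.\tag{C4}
$$

By (B1), $\|[c_\alpha,B]\|\preceq\kappa_E$. It remains to bound the blocks $A=\int\phi_\alpha b_1b_2b_3$, normal ordered, with scales $w=w_1\ge w_2\ge w_3$. Put $\theta=64E$. Taking adjoints if necessary, we assume that $b_1$ is a creation leg.

*Case 1: $w\le\theta$.* Equations (B3) and (A4) give $\|A\|\preceq\tau_E\sqrt E$.

*Case 2: $w>\theta\ge w_2$.* The integrated bound on $b_1$, with (C4) and (A4), gives $|A|_E\preceq\Lambda^{2/3}\tau_E\sqrt E$.

*Case 3: $w_2>\theta$, and some annihilation leg has scale at least $w/16$.* Apply the first bound in (C3) to that leg at each $x$, and the second to $b_1$. This gives

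$$
|A|_E\preceq\frac{\sqrt{\bar w}}w\cdot\Lambda\tau_w\cdot\tau_w\sqrt w=\Lambda .
$$

*Case 4: $w_2>\theta$, and there is no such leg.* Then $A_t=e^{-tH_0}Ae^{tH_0}$ equals $e^{-tw/4}$ times a block with the same scales. Moreover,

$$
P_EAP_E=-\int_0^\infty e^{tK}P_E[V+B,A_t]P_Ee^{-tK}dt .
$$

It therefore suffices to prove, for every such block,

$$
|[V+B,A]|_E\preceq w(\Lambda+\tau_E\sqrt E).\tag{C5}
$$

The part from $B$ is $\preceq N^{1/8}\sqrt w\le w$, by (B3).

For $V$, place $b_1$ leftmost. Place $b_2$ next to it if it is a creation leg, and rightmost otherwise. Expand by Leibniz's rule. With one exception, every term has $b_1$ or $b_2$ acting on an outer vector.

In those terms, apply the second bound in (C3) to that leg and Lemma 3, with $s=\bar w$, to $[V,b_i(x)]$. Bound the remaining leg pointwise. The result is

$$
\Lambda\tau_w\cdot\sqrt{\bar w}\cdot\tau_w\sqrt w=\Lambda w .
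$$

The exception is $[V,b_1]b_2b_3$ with $b_2$ a creation leg. Moving $b_2$ to the left gives a term of the kind just estimated, plus terms

$$
\iint\phi_\alpha(x)\,\Gamma_1(x,y)\Gamma_2(x,y)\,O(y)\,b_3(x)\,dx\,dy ,
$$

where $O$ is a normal-ordered product of two legs. We apply (B2). The side containing $x$ gives $\tau_w\sqrt w$, and the factor $\sqrt{\nu_2(y)}$ gives $w^{1/4}$. Their product is at most $wN^{-1/4}$. The factor $O$ contributes as follows.

* If both legs of $O$ have scale at most $\theta$, it contributes $\|\nu_\theta\|_2\le C\theta^{3/4}$.
* Otherwise its larger leg acts on an outer vector, and (C4) gives $\Lambda N^{1/4}$.

The second option may require moving $O$ past $b_3$. The extra term is a single field whose coefficient has $L^2$ norm $\preceq w$, again by (B2). This proves (C5).

Altogether, $|J[c_\alpha]|_E\preceq\Lambda+\Lambda^{2/3}\tau_E\sqrt E$. Since $\tau_E\sqrt E\ge N^{3\varepsilon/4}$, it follows that $\Lambda\preceq1$. The number $\varepsilon$ is arbitrary and $|\cdot|_E$ increases with $E$, so the first bound in (C1) holds for all $E$.

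Equation (C2) now gives

$$
\|c_\alpha P_E\|\preceq\kappa_{\omega_\alpha}/\omega_\alpha\quad(\omega_\alpha\ge2E),\qquad \|\hat n^{1/2}P_E\|\preceq\sqrt E.\tag{C6}
$$

For the second bound in (C1), the blocks are $\int\phi_\alpha\phi_\beta b_1b_2$. Take $\theta=64\max(E,N^{1/3})$.

If $w_2\le\theta$, Eqs. (C6) and (A4) give $\sqrt{E\theta}\,N^{-1/4}$.

Otherwise, repeat Cases 3 and 4 with $b_3$ replaced by the function $\phi_\beta$. The second estimate in (A4) replaces the first, which gains $w^{-1/4}$ in every term from $V$. These terms contribute $\preceq\theta^{1/2}N^{-1/4}$. The term from $B$ contributes $\preceq N^{1/8}\theta^{-1/2}$. All three contributions are $\preceq N^{-1/24}E$. ∎

## Appendix D: The state of the high modes

Fix

$$
\delta=10^{-3},\quad z=N^{1-2\delta},\quad Z=N^{1+20\delta},\quad \mathcal E=N^{\delta},\quad M=N^{\delta/3}.
$$

Let $L$ be the set of modes with $\omega_\alpha\le M$. The Fock space factorizes as $\mathcal F_L\otimes\mathcal F_H$.

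Choose a smooth cutoff $0\le\chi\le1$ that equals 1 on $[0,1]$ and vanishes beyond 2. Let $A[c]$ be $[c,V]$ with each mode weighted by $\chi(\omega/Z)$. For $\omega\ge0$, define

$$
Y=-i\int_0^\infty e^{-zt+i\omega t}\,e^{itH_0}A\,e^{-itH_0}dt,\qquad\text{so that}\qquad [H_0,Y]+(\omega+iz)Y=A .
$$

**Lemma 5.** If $\|\Psi\|\le1$ and $\|K\Psi\|\le\mathcal E$, then

$$
\|(K+N)^{-1/2}(J-A)\Psi\|+\|(K+N)^{-1/2}[(K+\omega+iz)Y-J]\Psi\|\preceq N^{-5\delta}.
$$

*Proof.* By Lemma 3 and (B1), the first term is $\preceq(N/Z)^{1/4}+N^{-3/8}$. Next,

$$
(K+\omega+iz)Y=A+[V+B,Y]+YK,
$$

and $\|Y\|\preceq\sqrt Z/z$ by (B3). It remains to bound $[V+B,A']$ for a cubic block $A'$ with scales $O(Z)$, as a form in the norm $\|\cdot\|_N$. Split $V$ by its largest scale, at $Z'=N^{6/5}$.

* Above $Z'$, use Leibniz's rule, part 3 of Lemma 3, and $\|\nu_{2Z}^{3/2}\|_2\le CZ$. This gives $\sqrt N(N/Z')^{1/4}(Z/N)Z=N^{1.49}$.
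* Below $Z'$, use (B2). At least one leg of $V$ is uncontracted, and we let it act on an outer vector. Since $\hat n\le C(1+H_0)^{1/2}$, this gives $\sqrt{ZZ'}\,N^{1/4}=N^{1.36}$.
* The part from $B$ gives $N^{1/8}\sqrt Z$.

The resulting error is $\preceq N^{1.49}/(z\sqrt N)=N^{-8\delta}$. ∎

**Lemma 6.** There is a unit vector $\xi\in\mathcal F_H$ such that every unit vector in $\operatorname{Ran}P_{M/2}$ lies within distance $\preceq M^{-1/2}$ of $\mathcal F_L\otimes\xi$. The vector $\xi$ has the particle numbers and parity of the vacuum.

*Proof.* Let $\Psi$ be such a unit vector, and let $I=[N^{1-\delta},N^{1+\delta}]$. Equation (C6) and $\langle H_0\rangle\preceq N$ give

$$
\sum_{\alpha\notin L,\ \omega_\alpha\notin I}\|c_\alpha\Psi\|^2\preceq M^{-1}+N^{-\delta/2}.
$$

For $\omega_\alpha\in I$, construct $Y_\alpha$ from $c_\alpha$ with $\omega=\omega_\alpha$. Combine Lemma 5 with the identity

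$$
(K+\omega_\alpha+iz)c_\alpha=-J[c_\alpha]+c_\alpha K+izc_\alpha .
$$

Since $\sum_{I}\|c_\alpha\Psi\|^2\preceq N^\delta$, we obtain

$$
\sum_{I}\|(c_\alpha+Y_\alpha)\Psi\|^2\preceq N^{-10\delta}\sum_I\frac{N+\omega_\alpha}{\omega_\alpha^2}+N^{-2\delta}N^\delta\preceq N^{-\delta}.
$$

Let $-X_\alpha$ be the part of $Y_\alpha$ with three creation legs outside $L$. Put $X_\alpha=0$ for $\omega_\alpha\notin I$.

We use Bessel's inequality, $\sum_\alpha\|\int\phi_\alpha F\|^2\le\int\|F\|^2$, within each component. Terms of $Y_\alpha$ with an annihilation leg contribute $\preceq Z\sqrt N/z^2$ to the sum of squares. Terms with a leg in $L$ contribute $\preceq ZM/z^2$. Thus the operators $D_\alpha=c_\alpha-X_\alpha$ on $\mathcal F_H$ satisfy

$$
\sum_{\alpha\notin L}\|D_\alpha\Psi\|^2\preceq M^{-1}.\tag{D1}
$$

The denominators in $X_\alpha$ are $iz$ plus sums of positive energies, and we write them as Laplace integrals. Each term contains a hole leg. Bessel's inequality and (A4) then give

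$$
\varrho:=\Big\|\sum_\alpha X_\alpha^\dagger X_\alpha\Big\|^{1/2}\le C\sum_{w\text{ dyadic}}\min\Big\{1,\,(w/N)^{1/4}\sqrt{\log N},\,\sqrt{N/w}\Big\}\le C\log\log N .
$$

Let $\zeta\in\mathcal F_H$ be orthogonal to the vacuum, and let $u_k$ be the norm of its $k$-excitation component. Then $u_0=0$ and

$$
\sqrt k\,u_k\le\varrho\,u_{k-4}+v_k,\qquad \sum_kv_k^2=\sum_\alpha\|D_\alpha\zeta\|^2 .
$$

Iteration gives $u_k\le\sum_j\varrho^jv_{k-4j}/\sqrt{j!}$, and hence

$$
\|\zeta\|^2\le2e^{2\varrho^2}\sum_\alpha\|D_\alpha\zeta\|^2 .
$$

Therefore $\sum_\alpha D_\alpha^\dagger D_\alpha$ has at most one eigenvalue below $\frac12e^{-2\varrho^2}=N^{-o(1)}$. By (D1) it has exactly one, and its eigenvector $\xi$ satisfies the distance estimate. The operator conserves particle numbers and parity, and $\xi$ overlaps the vacuum. ∎

## Appendix E: The self-energy

Put $\Xi=h_\sigma-\mu_\sigma$ and

$$
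\Gamma_\sigma^\pm(t)=e^{-it\Xi}\,\chi(|\Xi|/Z)^2\,1(\pm\Xi>0).
$$

Using pointwise products of kernels, define

$$
\Sigma_\sigma=-ig^2\int_0^\infty e^{-zt}\Big(\Gamma^+_\sigma\Gamma^+_{\bar\sigma}\overline{\Gamma^-_{\bar\sigma}}+\Gamma^-_\sigma\Gamma^-_{\bar\sigma}\overline{\Gamma^+_{\bar\sigma}}\Big)dt .
$$

For $\omega=0$, the matrix element $\Sigma_{\alpha\beta}$ is the fully contracted term of $\{Y[a_\alpha],A[a_\beta]^\dagger\}$.

Let $S_\sigma$ be the real part of the same kernel, with each $\Gamma$ multiplied by $1-\chi(|\Xi|/N^{9/10})$. It is real, symmetric and reflection invariant. We check the other hypotheses of Lemma 1.

By (B2),

$$
\|S-\operatorname{Re}\Sigma\|\le C\sqrt{N^{9/10}Z}/z=CN^{-0.038}.
$$

After the time integral, the denominators can again be written as Laplace integrals. Each largest scale $w$ then contributes at most $C\sqrt w\sqrt w/w$, so $\|S\|\le C\log N$.

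For $\mathsf d=x$ or $\partial_x$, the operator $R=Z(h_\sigma+Z)^{-1}$ satisfies $\|[\mathsf d,R]\|\le CZ^{-1/2}$. Each smoothed $\Gamma(t)$ is a function $f(R)$ with $\|f\|_{C^2}\le C(Zt+Z/N^{9/10})^2$. Fourier's formula gives $\|[\mathsf d,f(R)]\|\le C\|f\|_{C^2}\|[\mathsf d,R]\|$.

Commutation with $x$ multiplies a kernel by $x-y$, while commutation with $\partial_x$ applies $\partial_x+\partial_y$. In either case, each resulting term has the commutator on just one factor. Bounding the other two as in (B2) gives

$$
\|[\mathsf d,S]\|\le C\frac{\sqrt Z}{z}\Big(\frac Z{N^{9/10}}\Big)^2=CN^{-0.248}.
$$

Thus Lemma 1 applies to $h_\sigma+S_\sigma$. We choose $\lambda_\sigma$ so that $\mu_\sigma+\lambda_\sigma$ is the midpoint of its levels $N_\sigma-1$ and $N_\sigma$. Then $|\lambda_\sigma|\le\|S_\sigma\|$.

We will use the following averaging argument twice.

**Lemma 7.** Suppose an even (odd) operator commutes (anticommutes) with the creation and annihilation operators of $n$ modes, up to errors of norm $\epsilon$. Then it lies within $Cn\epsilon$ of an operator that does so exactly.

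*Proof.* Apply $R\mapsto(R\pm\gamma R\gamma)/2$ for each of the $2n$ Majorana operators $\gamma$. These maps are commuting contractions, and each changes $R$ by $O(\epsilon)$. ∎

**Proposition 8.** For $\alpha\in L$, let $\mathcal L_\alpha=\sum_{\beta\in L}(S-\lambda)_{\alpha\beta}\,a_\beta$. Then

$$
|J[a_\alpha]-\mathcal L_\alpha|_{M/2}\preceq M^{-1/2}.
$$

*Proof.* Put $J=J[a_\alpha]$, $\mathcal R=(K+\mathcal E)^{-1}$ and $G=\mathcal E\mathcal R$. Let $c$ be $a_\beta$ or $a_\beta^\dagger$ with $\beta\in L$, and put $J'=J[c]$. Since $[G,c]=G[c,K]G/\mathcal E$, we have the exact identity

$$
\{GJG,c\}=G\{J,c\}G+GJ\mathcal R[c,K]G-G[c,K]\mathcal RJG.\tag{E1}
$$

Decompose both sides of $J$ into dyadic energy shells. Proposition 4 and (C6) give

$$
\begin{gathered}
\|\mathcal RJG\|\preceq\mathcal E^{-1},\qquad \|\mathcal R^{1/2}JG\|\preceq1,\qquad \|\hat n^{1/2}G\|\preceq\sqrt{\mathcal E},\\
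\big\||\mathcal R-(K\pm iz)^{-1}|^{1/2}JG\big\|^2\preceq\mathcal E^{-1}+\sqrt{z/N}\preceq N^{-\delta}.
\end{gathered}
$$

The same bounds hold for $J'$ and for the adjoints of $J$ and $J'$. The last one uses $|\mathcal R-(K\pm iz)^{-1}|\le Cz\,\mathcal R\,(K+z)^{-1}$.

We now evaluate (E1) in four steps.

1. By (C1) and (B1), the first term equals $-\lambda\{a_\alpha,c\}G^2$, with error $\preceq N^{-1/24}\mathcal E$.
2. Replacing $[c,K]=\pm\omega_\beta c+J'$ by $J'$ costs $\preceq M/\mathcal E=M^{-2}$.
3. In the second and third terms, replace $\mathcal R$ by $(K-iz)^{-1}$ and $(K+iz)^{-1}$, respectively. This costs $\preceq N^{-\delta}$. Apply Lemma 5, with $\omega=0$, to $a_\alpha$, $a_\alpha^\dagger$, $c$ and $c^\dagger$, noting that $Y[a_\alpha^\dagger]=Y[a_\alpha]^\dagger$. The two terms become $-G\{Y[a_\alpha],A[c]\}G$, with error $\preceq(N/z)N^{-5\delta}$.
4. In every term of this anticommutator that is not fully contracted, one leg can act on an outer vector. By (B2) and $\|\phi\|_\infty\le C$, such terms are $\preceq Z^{3/4}\sqrt{\mathcal E}/z$.

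For $c=a_\beta^\dagger$, the fully contracted term leaves $\Sigma_{\alpha\beta}G^2$. For $c=a_\beta$, it vanishes.

The same argument with $iz$ replaced by $-iz$ in the denominators of $Y$ gives the complex conjugate of $\Sigma$. We may therefore use $\operatorname{Re}\Sigma$, and hence $S$.

Since $\|[G,c]\|\preceq M/\mathcal E$, the odd operator $\widehat R=G(J-\mathcal L_\alpha)G$ satisfies

$$
\|\widehat R\|\preceq1,\qquad \|\{\widehat R,c\}\|\preceq M^{-2}.
$$

By Lemma 7, it is within $N^{o(1)}M^{-1}$ of an odd operator that anticommutes with all modes in $L$. Such an operator changes the fermion-number parity in $\mathcal F_H$, so it vanishes between vectors of $\mathcal F_L\otimes\xi$. Lemma 6 completes the proof, because $\|G^{-1}P_{M/2}\|\le2$. ∎

## Appendix F: Proof of the theorem

Compress $h_\sigma+S_\sigma$ to $L$. For energies within $M/2$ of $\mu_\sigma$, the complementary block is invertible, and the Schur correction has norm at most $C\|S\|^2/M$. Counting negative eigenvalues shows that the compressed levels in this range agree with the full ones within $N^{o(1)}/M$. Their labels and parities also agree.

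Let $d_j$ be the particle and hole annihilators of the compressed operators, relative to $\mu_\sigma+\lambda_\sigma$. Denote their energies by $\tilde\omega_j$. Their vacuum has the same particle numbers as the original one.

A normalized eigenvector $f$ with eigenvalue $\tilde\epsilon$ satisfies $(\epsilon_\alpha-\tilde\epsilon)f_\alpha=-(Sf)_\alpha$. Cauchy–Schwarz and the gap bound give $\sum_\alpha|f_\alpha|\preceq1$. Propositions 4 and 8 therefore show that $R_j=[d_j,K]-\tilde\omega_jd_j$ obeys

$$
|R_j|_{M/2}\preceq M^{-1/2},\qquad |R_j|_y\preceq\kappa_y\quad(y\ge1).\tag{F1}
$$

Put $m=M^{1/8}$, and let $F$ be the set of the $O(m)$ modes with $\tilde\omega_j\le m$. For $j\notin F$, the argument of (C2) gives $\|d_jP_{m/2}\|\preceq1/\tilde\omega_j$. The squares of these bounds sum to $\preceq1/m$.

Together with Lemma 6, this shows that every unit vector in $\operatorname{Ran}P_{m/2}$ is within $o(1)$ of $\mathcal F_F\otimes\xi'$. Here $\xi'$ is the product of $\xi$ with the $d$-vacuum of $L\setminus F$.

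Set

$$
\widetilde H=\sum_{j\in F}\tilde\omega_jd_j^\dagger d_j,\qquad t_0=m^{-2},
$$

so that $\|t_0\widetilde H\|\le C$. Duhamel's formula, (F1) and a decomposition into energy shells give

$$
\|d_je^{-t_0K}-e^{-t_0\tilde\omega_j}e^{-t_0K}d_j\|\preceq t_0M^{-1/2}+\sum_{y\ge M/2\text{ dyadic}}\kappa_y/y\preceq M^{-1/2}.
$$

Thus $e^{t_0\widetilde H/2}e^{-t_0K}e^{t_0\widetilde H/2}$ commutes with all modes in $F$, up to errors $\preceq M^{-1/2}$. Lemma 7 yields

$$
\big\|e^{-t_0K}-e^{-t_0\widetilde H}\otimes\mathcal Z\big\|\preceq mM^{-1/2}=m^{-3}.\tag{F2}
$$

The averaging in Lemma 7 is a normalized partial trace. Hence $\mathcal Z$ is positive and conserves particle numbers and parity. Also $|\,\|\mathcal Z\|-1|\preceq m^{-3}$.

Let $\zeta$ be a unit eigenvector of $\mathcal Z$ with eigenvalue at least $e^{-t_0m/4}$. By (F2), its product with the vacuum of $F$ has a component of norm $\preceq m^{-3}/(t_0m)=m^{-2}$ outside $\operatorname{Ran}P_{m/2}$. Consequently, $\zeta$ is within $o(1)$ of $\xi'$, up to a phase. There is therefore exactly one such eigenvector, and it has the quantum numbers of $\xi'$.

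Apply Weyl's inequality to (F2) in each symmetry sector. The levels of $K$ below $m/5$ agree with those of $\widetilde H$, including multiplicities, with error $\preceq m^{-3}/t_0=m^{-1}$.

In the sector $(N_\uparrow,N_\downarrow)$, the lowest state of $\widetilde H$ is its vacuum, and it is separated from the rest by a positive gap. Every configuration in the window is reached from it by $O(m)$ promotions of a fermion to the next level.

By Lemma 1 and the Schur estimate, each promotion differs in energy from the ideal-gas one by $\preceq N^{-1/40}+M^{-1}$, and it changes the parity in the same way. The total error is again $\preceq m^{-1}$. Since $m=N^{1/24000}$, the theorem follows with $c=10^{-5}$. ∎
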